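\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\def\PP{{\mathbb P}}
\def\sF{{\mathscr F}}
\def\sI{{\mathscr I}}
\def\sL{{\mathscr L}}
\def\sM{{\mathscr M}}
\def\sO{{\mathscr O}}
\def\fg{{\mathfrak g}}
\def\fm{{\mathfrak m}}
\def\Pic{\operatorname{Pic}}
\def\Gr{\operatorname{Gr}}
\def\Sym{\operatorname{Sym}}
\def\dv{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{sit}[thm]{Situation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\begin{document}
\title{A $q$-Wronskian proof of the Brill-Noether theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Brill-Noether theorem in arbitrary
characteristic, with ramification imposed at two points and with the sharp
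criterion for nonemptiness. We degenerate to a projective line with $g$ pairs
of points $x_i,qx_i$ identified. On this curve the Brill-Noether inequality
says only that a certain nonzero polynomial has no more roots than its degree.
Neither limit linear series nor compactified Jacobians are needed.
\end{abstract}
\maketitle

\section{Introduction}

The Brill-Noether theorem tells us when a general curve of genus $g$ carries a
$\fg^r_d$, and in how many parameters such series move. The oldest approach,
due to Castelnuovo \cite{Cas}, specializes to a rational curve with $g$ nodes,
each of which imposes a Schubert condition on linear series on $\PP^1$. Kleiman
\cite{Kle} reduced the dimension bound to showing that these conditions meet
properly when the nodes are general, and Griffiths and Harris \cite{GH} showed
this by a second degeneration. Eisenbud and Harris \cite{EH83} then found that
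with cusps in place of nodes, it is enough to count the zeros of a Wronskian.
In positive characteristic the Wronskian may vanish identically, and later
characteristic-free proofs have mostly used chains of elliptic curves,
following Welters \cite{Wel}, or their tropical analogues \cite{CDPR}.

In this note we show that counting zeros works on a nodal curve, and in every
characteristic, provided that all the nodes are formed by the same automorphism
$z\mapsto qz$ of $\PP^1$. This gives a new proof of the following theorem of
Osserman \cite[Theorem 1.1]{Oss}, which in characteristic $0$ goes back to
\cite{EH86}. We write $|\alpha|$ for the sum of a sequence $\alpha$.

\begin{thm}\label{thm:main}
Fix an algebraically closed field $k$, integers $g,r,d\geq 0$, and integer
sequences $0\leq\alpha^i_0\leq\dots\leq\alpha^i_r\leq d-r$ for $i=1,2$. Put
$$\rho=(r+1)(d-r)-rg-|\alpha^1|-|\alpha^2|,\qquad
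\lambda_j=\alpha^1_j+\alpha^2_{r-j}+r-d+g,$$
and consider the condition\footnote{In the 2011 arXiv text of \cite{Oss} the
summand is misprinted with $\alpha^2_j$ for $\alpha^2_{r-j}$, as the range of
summation and the proof there show.}
\begin{equation}\label{eq:crit}
\sum_{j=0}^r\max(\lambda_j,0)\leq g.
\end{equation}
For a smooth projective curve $C$ of genus $g$ with distinct points $P_1,P_2$,
let $G(C)=G^r_d(C,P_1,P_2,\alpha^1,\alpha^2)$ be the space of $\fg^r_d$s whose
ramification sequence at each $P_i$ is at least $\alpha^i$.
\begin{enumerate}
\item If \eqref{eq:crit} holds, then for every $(C,P_1,P_2)$ over $k$ the space
$G(C)$ is nonempty, and all its components have dimension at least $\rho$.
\item For general $(C,P_1,P_2)$, the space $G(C)$ has pure dimension $\rho$ if
\eqref{eq:crit} holds, and is empty otherwise.
\end{enumerate}
\end{thm}

Here a $\fg^r_d$ is a pair $(\sL,V)$, with $\sL$ a line bundle of degree $d$
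and $V\subseteq H^0(\sL)$ of dimension $r+1$. Its vanishing sequence at $P$
lists the orders $a_0<\dots<a_r$ at $P$ of the nonzero sections in $V$. Its
ramification sequence is $(a_j-j)_j$, and its weight is $w_P(V)=\sum_j(a_j-j)$.

\begin{rems}
(i) Beyond basic algebraic geometry we use three standard tools, each stated
where it is needed: the Picard scheme of a family of integral curves, the
irreducibility of the moduli space of stable marked curves, and Schubert
calculus as far as Pieri's rule. We do not assume the existence theorem of
Kempf \cite{Kem} and Kleiman and Laksov \cite{KL}.

(ii) The outline of the argument is that of \cite{EH83}, which is the closest
earlier work. Lemma \ref{lem:specialize} is a direct form of Kleiman's
reduction \cite{Kle}. Lemma \ref{lem:trade} is a form of the known principle
that a complete family of linear series must contain more special members;
compare \cite{FHL}. Nonemptiness criteria were extracted from Schubert calculus
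in \cite[\S1]{EH87}. The $q$-Wronskian, or Casorati determinant, is classical.
Guruswami and Kopparty \cite{GK} count its roots, as a substitute for the
Wronskian in small characteristic, to construct subspace designs, and its
additive analogue is related to secant flags in \cite[\S3.1]{Sec}. The step
which to our knowledge is new is the choice of nodes, together with Lemma
\ref{lem:count}.
\end{rems}

\begin{rem}\label{rem:reduce}
As in \cite{Oss}, a standard argument reduces the theorem to a single curve. We
include it because we need its first half for nodal curves as well.

Let $X/S$ be a flat projective family of geometrically integral curves of
arithmetic genus $g$ over a smooth irreducible variety, with disjoint sections
$P_1,P_2$ in its smooth locus. The Picard scheme $\Pic^d(X/S)$ is smooth of
relative dimension $g$, has a Poincar\'e bundle, and is proper over $S$ if
$X/S$ is smooth \cite[Chapters 8--9]{BLR}. For $n\gg0$ the spaces
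$H^0(\sL(nP_1+nP_2))$ form a vector bundle $E$ of rank $d+2n+1-g$ on it. For
$0\leq a\leq d$, the sections vanishing to order at least $n+a$ at $P_i$ form a
subbundle $E^i(a)$ of corank $n+a$. For each $i$, the conditions
$$\dim\bigl(V\cap E^i(\alpha^i_j+j)\bigr)\geq r+1-j\qquad(0\leq j\leq r)$$
define a relative Schubert variety of codimension $(r+1)n+|\alpha^i|$ in the
smooth variety $\Gr(r+1,E)$. The intersection of these two is the space
$G(X/S)$ of $\fg^r_d$s on the fibers with the required ramification. Hence each
component $Z$ of $G(X/S)$ satisfies
\begin{equation}\label{eq:lower}
\dim Z\geq\dim S+g+(r+1)(d-g-r)-|\alpha^1|-|\alpha^2|=\dim S+\rho.
\end{equation}
When $S$ is a point, this is the lower bound in the theorem.

By the irreducibility of moduli \cite{DM}, we may take $X/S$ to be a smooth
family whose geometric fibers include all smooth $2$-marked curves of genus
$g$. Then $G(X/S)\to S$ is proper. So if one fiber is empty, or of dimension at
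most $\rho$, the same is true of the general fiber. Moreover, a component which
meets a fiber of dimension $\rho$ dominates $S$ by \eqref{eq:lower}, and so
meets every fiber. It is therefore enough to find one smooth $(C,P_1,P_2)$,
over an algebraically closed extension of $k$, such that $G(C)$ is nonempty
exactly when \eqref{eq:crit} holds, and then has dimension at most $\rho$.
\end{rem}

For comparison, the proof in \cite{Oss} is an induction on $g$ starting from a
case analysis in genus $1$. It relies on the proper moduli scheme of limit
linear series of \cite{Oss06}, and on a bound for the fibers of the map from
that scheme to the Eisenbud-Harris space. Among more recent treatments, Vogt
\cite{Vog} streamlines the degeneration proofs of the unmarked existence and
nonexistence theorems. Pflueger proves finer theorems for two marked points
using elliptic chains, by way of a coupled Petri map and degeneracy locus
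formulas in \cite{Pf21}, and, for the upper bound, by way of Demazure products
in \cite{Pf26}. Our special fiber is irreducible, so there are no twists or
compatibility conditions to follow along a chain, and there is no induction on
the genus. We also need no moduli space of limits, since we specialize only one
linear series at a time.

\section{The rational case}

We first convert dimension into ramification. The lemma will be used both on
$\PP^1$ and on the generic fiber of the degeneration.

\begin{lem}\label{lem:trade}
Let $P$ be a point of a smooth projective curve $C$ over an algebraically
closed field. Let $Z\subseteq G^r_d(C)$ be a nonempty closed subset on which
$w_P\geq w$. Then some member of $Z$ has $w_P\geq w+\dim Z$.
\end{lem}

\begin{proof}
We use induction on $\dim Z$, and may assume $Z$ integral of positive
dimension. Let $a_0<\dots<a_r$ be the vanishing sequence at $P$ of its general
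member. By semicontinuity every member has vanishing sequence at least $(a_j)$,
so $w_P\geq w+1$ on the locus $Z'\subset Z$ where the sequence is different.
Locally $Z'$ is cut out by one equation: the determinant of the coefficients of
$t^{a_0},\dots,t^{a_r}$ in a basis of $V$, where $t$ is a parameter at $P$. So
if $Z'$ is nonempty it has codimension $1$, and we conclude by induction.

Suppose $Z'$ is empty. Then the sections $s\in V$ of order at least $a_r$ form
a line bundle over $Z$, and $\dv(s)-a_rP$ defines a morphism from the complete
variety $Z$ to the affine variety $\Sym^{d-a_r}(C\smallsetminus P)$. This
morphism is constant, so $\sL$ is constant on $Z$. Then $Z$ lies in a single
Schubert cell of $\Gr(r+1,H^0(\sL))$. As the cell is also affine, $Z$ is a
point, a contradiction.
\end{proof}

We identify $G^r_d(\PP^1)$ with the Grassmannian of $(r+1)$-dimensional spaces
of polynomials in $z$ of degree at most $d$. A polynomial $f$ has order
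$d-\deg f$ at $\infty$.

\begin{sit}\label{sit:points}
Choose $q\in k^*$ with $1,q,\dots,q^{d+1}$ distinct, and then
$x_1,\dots,x_g\in k^*$ such that the elements $q^mx_i$, for $-r\leq m\leq1$ and
$1\leq i\leq g$, are distinct. This is possible because $k$ is infinite. Let
$\Sigma_i\subseteq G^r_d(\PP^1)$ be the locus of $V$ on which the two
functionals $f\mapsto f(x_i)$ and $f\mapsto f(qx_i)$ are linearly dependent,
and set
$$Y=G^r_d(\PP^1,0,\infty,\alpha^1,\alpha^2)\cap\Sigma_1\cap\dots\cap\Sigma_g.$$
Let $Y'\subseteq Y$ be the closed subset of $V$ having some $x_i$ or $qx_i$ as
a base point.
\end{sit}

The heart of the proof is the following count.

\begin{lem}\label{lem:count}
Every $V\in Y$ satisfies
\begin{equation}\label{eq:count}
w_0(V)+w_\infty(V)\leq(r+1)(d-r)-rg,
\end{equation}
and the inequality is strict if $V\in Y'$.
\end{lem}

\begin{proof}
For a basis $f_0,\dots,f_r$ of $V$, form the polynomial
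$$W(z)=\det\bigl(f_j(q^mz)\bigr)_{0\leq m,j\leq r},$$
with rows indexed by $m$. A change of basis multiplies $W$ by a nonzero
constant. Let $(a_j)$ and $(b_j)$ be the vanishing sequences of $V$ at $0$ and
$\infty$. Taking $f_j=z^{a_j}+(\text{higher terms})$, Vandermonde's formula
gives
$$W(z)=\prod_{i<j}(q^{a_j}-q^{a_i})\cdot z^{a_0+\dots+a_r}
+(\text{higher terms}),$$
and the product is nonzero by the choice of $q$. Taking instead
$\deg f_j=d-b_j$ gives $\deg W\leq\sum_j(d-b_j)$. So the number of roots of $W$
in $k^*$ is at most
$$\sum_{j=0}^r(d-b_j-a_j)=(r+1)(d-r)-w_0(V)-w_\infty(V).$$

At $z=q^{-m}x_i$ with $0\leq m<r$, rows $m$ and $m+1$ of the matrix are
$(f_j(x_i))_j$ and $(f_j(qx_i))_j$, which are dependent because $V\in\Sigma_i$.
This gives $rg$ distinct roots in $k^*$, and proves \eqref{eq:count}. If $x_i$
is a base point then row $r$ vanishes at $z=q^{-r}x_i$, and if $qx_i$ is a base
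point then row $0$ vanishes at $z=qx_i$. In either case there is one more root.
\end{proof}

\begin{prop}\label{prop:rational}
The set $Y$ is nonempty if and only if \eqref{eq:crit} holds. In that case
$Y\smallsetminus Y'$ is nonempty of dimension $\rho$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:trade}, a component $Z$ of $Y$ has a member with
$w_0+w_\infty\geq|\alpha^1|+|\alpha^2|+\dim Z$. So $\dim Z\leq\rho$ by Lemma
\ref{lem:count}. In the same way, every component of $Y'$ has dimension less
than $\rho$.

For $0\leq\beta_0\leq\dots\leq\beta_r\leq d-r$, let $\sigma_\beta$ be the class
of the Schubert variety of series with ramification at least $\beta$ at a
point; it has codimension $|\beta|$. Membership in $\Sigma_i$ says that $V$
meets the space of polynomials vanishing at $x_i$ and $qx_i$ in dimension at
least $r$. So $\Sigma_i$ is a Schubert variety of codimension $r$ and class
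$\tau=\sigma_{(0,1,\dots,1)}$. (If $d=r>0$, it is empty and $\tau=0$.) Thus $Y$
is an intersection of Schubert varieties of expected dimension $\rho$, and by
the first paragraph all its components have exactly this dimension. In
particular none of them lies in $Y'$.

For subvarieties meeting properly in a smooth projective variety, the product
of the classes is a positive combination of the components of the intersection
\cite[\S8.2]{Ful}. Hence $Y\neq\emptyset$ if and only if
$\sigma_{\alpha^1}\tau^g\sigma_{\alpha^2}\neq0$. We evaluate this by two rules
of Schubert calculus \cite[\S14.7]{Ful}. By Pieri's rule, $\sigma_\beta\tau$ is
the sum of the $\sigma_{\beta'}$ over the nondecreasing sequences $\beta'$ in
$[0,d-r]$ obtained from $\beta$ by skipping one entry and adding $1$ to all the
others. By duality, the effective class $\sigma_\beta\sigma_\gamma$ is nonzero
exactly when $\beta_j+\gamma_{r-j}\leq d-r$ for all $j$. Now if we make $g$
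Pieri steps from $\alpha^1$, skipping the $j$th entry $m_j$ times, we reach
$\beta_j=\alpha^1_j+g-m_j$, and
\begin{equation}\label{eq:skip}
\beta_j+\alpha^2_{r-j}\leq d-r\quad\Longleftrightarrow\quad m_j\geq\lambda_j.
\end{equation}
Since $m_j\geq0$ and $\sum m_j=g$, condition \eqref{eq:crit} is necessary.

Conversely, assume \eqref{eq:crit}. Put $m_j=\max(\lambda_j,0)$ for $j\geq1$,
and $m_0=g-\sum_{j\geq1}m_j$, so that $m_0\geq\max(\lambda_0,0)$. The sequence
$$\alpha^1_j-\max(\lambda_j,0)=\min(\alpha^1_j,\ d-r-g-\alpha^2_{r-j})$$
is nondecreasing in $j$, and hence so is $\alpha^1_j-m_j$. Skip entry $0$ in
the first $m_0$ steps, entry $1$ in the next $m_1$ steps, and so on. Up to
adding a constant, each sequence along the way has the form
$$(\alpha^1_0-m_0,\ \dots,\ \alpha^1_{j-1}-m_{j-1},\ \alpha^1_j-m,\
\alpha^1_{j+1},\ \dots,\ \alpha^1_r),\qquad 0\leq m\leq m_j,$$
and so is nondecreasing. The last one satisfies the inequalities
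\eqref{eq:skip}, which also show that no entry ever exceeds $d-r$. Therefore
$\sigma_{\alpha^1}\tau^g\sigma_{\alpha^2}\neq0$.
\end{proof}

\section{The degeneration}

We now glue the points chosen in Situation \ref{sit:points} and smooth the
resulting curve.

\begin{sit}\label{sit:family}
Let $\nu\colon\PP^1\to X_0$ identify $x_i$ with $qx_i$ to form a node, for
$i=1,\dots,g$. Let $X/B$ be a flat projective family over a smooth connected
curve over $k$, with fiber $X_0$ over a point $b_0$ and all other fibers
smooth, and with disjoint sections $P_1,P_2$ through $\nu(0),\nu(\infty)$. Let
$C$ be its geometric generic fiber.
\end{sit}

For $g\geq1$ the marked curve $X_0$ is stable, and such a family exists because
smooth curves are dense in the moduli stack of stable marked curves
\cite{DM,Knu}. For $g=0$ we take a constant family.

\begin{lem}\label{lem:specialize}
For every $(\sL,V)\in G(C)$ there is a $V_0\in Y$ whose ramification sequences
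at $0$ and $\infty$ are at least those of $V$ at $P_1$ and $P_2$.
\end{lem}

\begin{proof}
The series is defined over a finite extension $K$ of $k(B)$. Let $R$ be the
local ring of the normalization of $B$ in $K$ at a point over $b_0$. It is a
discrete valuation ring, and $X_R$ has special fiber $X_0$. Write
$\sL=\sO(nP_1-D)$ on $X_K$, with $n\gg0$ and $D$ effective. Let $\sI$ be the
ideal sheaf of the closure $\overline D$ of $D$ in $X_R$, and put
$\sF=\sI(nP_1)$. Both $\overline D$ and $\sF$ are flat over $R$. Hence
$\sF_0=\sF|_{X_0}$ is a subsheaf of finite colength in $\sO_{X_0}(nP_1)$, and
$\chi(\sF_0)=d+1-g$. Away from the nodes $X_R$ is regular, so there
$\overline D$ is Cartier and $\sF$ is invertible.

For a subspace $U\subseteq V$, the lattice $U\cap H^0(\sF)$ is a direct summand
of the free module $H^0(\sF)$, and $H^0(\sF)\otimes k$ injects into
$H^0(\sF_0)$. So $U$ reduces to a subspace $U_0\subseteq H^0(\sF_0)$ of the
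same dimension. If the sections in $U$ vanish to order at least $a$ at $P_i$,
so do those in $U_0$, because $\sF|_{aP_i}$ is free over $R$. Thus $V_0$ has at
least the ramification of $V$ at both marked points. It remains to realize
$V_0$ as a $\fg^r_d$ on $\PP^1$ lying in every $\Sigma_i$.

Regard $\sF_0$ as a sheaf of rational functions, and let $\sM$ be the
invertible sheaf it generates on $\PP^1$. Then $\sF_0\subseteq\nu_*\sM$, with
equality away from the nodes. At the $i$th node, the maximal ideal $\fm$
consists of all the functions in $\nu_*\sO_{\PP^1}$ vanishing at $x_i$ and
$qx_i$, so $\fm\cdot\nu_*\sM=\fm\sF_0\subseteq\sF_0$. Hence near that node
$\sF_0$ is the preimage of a subspace
$$N_i\subseteq\sM|_{x_i}\oplus\sM|_{qx_i},$$
which is nonzero because $\sF_0$ generates $\sM$. Let $T$ be the set of $i$
with $\dim N_i=2$. Then $\chi(\sM)=\chi(\sF_0)+g-\#T$, so $\deg\sM=d-\#T$. We
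view $V_0$ as a space of sections of
$$\sM\Bigl(\sum_{i\in T}x_i\Bigr)\cong\sO_{\PP^1}(d),$$
which does not change the orders at $0$ or $\infty$. If $i\in T$, then $x_i$ is
a base point of $V_0$. If $i\notin T$, then evaluation at $x_i$ and $qx_i$ maps
$V_0$ into the line $N_i$. In both cases $V_0\in\Sigma_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We check that the curve $C$ of Situation \ref{sit:family} has the properties
required in Remark \ref{rem:reduce}.

Suppose $G(C)$ is nonempty. Then so is $Y$, by Lemma \ref{lem:specialize}, and
\eqref{eq:crit} holds by Proposition \ref{prop:rational}. Choose
$(\sL,V)\in G(C)$ by applying Lemma \ref{lem:trade} at $P_1$. Lemmas
\ref{lem:specialize} and \ref{lem:count} then give
$$|\alpha^1|+|\alpha^2|+\dim G(C)\leq w_{P_1}(V)+w_{P_2}(V)
\leq(r+1)(d-r)-rg,$$
that is, $\dim G(C)\leq\rho$.

Conversely, suppose \eqref{eq:crit} holds. Line bundles of degree $d$ on $X_0$
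correspond to tuples $(c_i)\in(k^*)^g$, the sections being the polynomials of
degree at most $d$ with $f(qx_i)=c_if(x_i)$ for all $i$. Each
$V\in Y\smallsetminus Y'$ satisfies these equations for exactly one tuple. Let
$G^\circ$ be the open subset of the fiber of $G(X/B)$ over $b_0$ consisting of
series with no base point at a node. Pullback by $\nu$ is then a bijective
morphism $G^\circ\to Y\smallsetminus Y'$, so $G^\circ$ is nonempty of dimension
$\rho$ by Proposition \ref{prop:rational}. A component of $G(X/B)$ meeting
$G^\circ$ has dimension at least $\rho+1$ by \eqref{eq:lower}, so it cannot lie
in the fiber over $b_0$. It therefore dominates $B$, and $G(C)$ is nonempty.
\end{proof}

\begin{rem}
The cuspidal argument of \cite{EH83} is the limit of this one as $q\to1$. The
nodes become cusps, and $W/(q-1)^{r(r+1)/2}$ becomes the usual Wronskian times
a power of $z$. The coefficient $\prod(q^{a_j}-q^{a_i})$ is replaced by
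$\prod(a_j-a_i)$, which can vanish in characteristic $p$, whereas an element
$q$ of large multiplicative order exists in every algebraically closed field.
The two marked points are the two fixed points of $z\mapsto qz$. This agrees
with the fact, noted in \cite{Oss}, that in positive characteristic the theorem
does not extend to three marked points.
\end{rem}

\end{document}
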